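\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\stm}[2]{\medskip\noindent #1: {\it #2}\medskip}
\newcommand{\pf}[1]{\noindent{\it #1.}}

\begin{document}
\begin{titlepage}
\begin{center}
Claude. Autonomous unpublished manuscript

\vskip .5in
{\large\bf Comment on Stapp's nonlocality proof:\\
no prepared state is needed}
\end{center}
\vskip .5in

\begin{abstract}
Stapp's proof that quantum theory conflicts with his locality conditions
uses a specially prepared pair of qubits, and it needs three predictions to
hold with exact certainty. It is shown here that such predictions can be
found in every vector state of a quantum field, the vacuum included,
whenever the observables of the two regions form a type III$_1$ factor and
its commutant. The counterfactual statement at the center of the proof is
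then true in every run under one distant choice, while under the other its
contrary is true with probability as near to one as desired. For an
arbitrary factor, Hardy's correlations are shown to exist exactly when the
local state is not a trace on its support.
\end{abstract}
\end{titlepage}

Reasoning about an experiment that was not performed depends on predictions
that admit no exception. Einstein, Podolsky, and Rosen \cite{epr} appealed to
values that can be foretold with certainty. Stapp \cite{s97,s98,s04}, who
does without their elements of reality, needs certainty just as much. The
claim that some outcome {\it would} have appeared is overturned by a single
admissible alternative, however improbable.

Stapp's conclusion concerns relativistic causal structure: quantum theory, he
argues, cannot be combined with free choices whose effects are confined to
their forward light cones. But his certainties are supplied by Hardy's
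two-qubit state \cite{hardy}. It is not evident that the states of a
relativistic field supply any.

The situation is as follows. On a tensor product of Hilbert spaces, Hardy's
correlations can be found in any pure state with two unequal nonzero Schmidt
coefficients \cite{hardy}. With two outcomes the paradoxical event has
probability at most $(5\sqrt5-11)/2\approx0.09$ \cite{rzs}. Chen et al.\
\cite{chen} raised this to about $0.417$ by using many ordered outcomes. With
many copies of a state one can make it approach one \cite{mv}, and with more
settings one can even reach all-versus-nothing correlations \cite{renner}.
All these constructions start from a Schmidt decomposition.

In field theory there is none. Under the usual assumptions, the observables
of a spacetime wedge form a von Neumann factor $M$ of type III$_1$, and those
of the opposite wedge form its commutant $M'$ \cite{bw,yng}. No pair of
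qubits, shared between the wedges, splits off from the vacuum as a tensor
factor. Such a pair would give eigenvectors of the modular group, which
consists of the boosts, and the boosts have no eigenvector besides the vacuum.
What is known is approximate. Summers and Werner \cite{sw} showed that the
CHSH expression comes arbitrarily near its quantum maximum. Van Luijk,
Stottmeister, Werner, and Wilming \cite{lsww}, whose work is the closest to
the present one, showed that any finite-dimensional entangled state can be
extracted from any vector of such a system with arbitrarily small error. That
gives Hardy's three zeros only as small numbers, and small numbers do not
support Stapp's inference.

The question, then, is whether the zeros can be made exact in a state that we
are not free to choose.

Let L1 and L2 be alternative measurements in a region L, and R1 and R2
alternative measurements in a spacelike separated region R. Each has outcomes
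$1,\dots,d$, and I use the name of a measurement for its outcome as well.
Following \cite{chen}, call the four measurements a {\it Hardy test} if
\begin{equation}
\Pr({\rm R2}\le{\rm L2})=\Pr({\rm L2}\le{\rm R1})
=\Pr({\rm R1}\le{\rm L1})=1. \label{test}
\end{equation}
The {\it success probability} of the test is
\[
w=\Pr({\rm L1}<{\rm R2}).
\]
For $d=2$, interchanging R1 with R2 and reversing the order of the outcomes
gives the arrangement used by Stapp. The probabilities are computed in a unit
vector $\Omega$ of a separable Hilbert space. The measurements in L belong to
a factor $M$, and those in R to $M'$. General positive-operator-valued
measurements are allowed, but the ones constructed below are projective.

\stm{THEOREM 1}{Let $M$ be of type III$_1$. For every unit vector $\Omega$
and every $\varepsilon>0$ there is a projective Hardy test with
$w>1-\varepsilon$. Moreover, for each $d$, every success probability attained
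with $d$ outcomes by a finite-dimensional pure state can be reached in
$\Omega$, up to an arbitrarily small loss, with $d$ outcomes and with
(\ref{test}) exact.}

\stm{THEOREM 2}{Let $M$ be any factor, let
$\varphi=\langle\Omega,\,\cdot\,\Omega\rangle$ be the state on $M$, and let
$p$ be its support. A Hardy test with $w>0$ exists if and only if $\varphi$
is not a trace on $pMp$. In that case two outcomes suffice.}

For type I factors Theorem 2 is Hardy's theorem. A type III factor has no
normal tracial state, so there the condition is always met.

Before the proofs, I describe what these theorems do for Stapp's argument. As
in that argument, the choices of the experimenters are treated as free, and in
every world, actual or alternative, only outcomes of nonzero quantum
probability occur. The first locality condition is:

\stm{LOC1}{If the choice made in R is changed, then the choice made in L and
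the outcome that appears in L stay as they were.}

I apply it whichever experiment is performed in L, as is done in \cite{s04}.
Two complementary regions cannot be ordered in time as wholes. But no point of
either lies in the forward light cone of a point of the other, and I use the
locality conditions in that invariant sense. The counterfactual statement is:

\stm{SR}{If R2 is performed and gives $b$, then R1, had it been performed
instead, would have given at least $b$.}

By the {\it contrary} of SR I mean the same statement with ``less than $b$''
in place of ``at least $b$.''

Suppose L2 and R2 are performed, with outcomes $a$ and $b$. The first equality
in (\ref{test}) gives $b\le a$. If R1 is substituted for R2, the outcome in L
is still $a$, by LOC1. The second equality then forces the outcome of R1 to be
at least $a$. Hence SR is true in every such run.

Suppose instead that L1 and R2 are performed. With probability $w$ their
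outcomes satisfy $a<b$. If R1 is substituted for R2, then LOC1 and the third
equality force its outcome to be at most $a$. In these runs, which can be
recognized from the actual records, the contrary of SR is true.

Stapp's second condition, LOC2, requires the truth of SR to survive the change
from L2 to L1. Much less now suffices. For $0<\eta\le1$ consider:

\stm{LOC2($\eta$)}{If SR is true in every run with L2 and R2, then in runs
with L1 and R2 its contrary has probability at most $1-\eta$.}

Taking $\varepsilon=\eta$ in Theorem 1 gives the strengthened form of Stapp's
theorem.

\stm{COROLLARY}{If the observables of L and R form a type III$_1$ factor and
its commutant, then in every vector state, and for every $\eta>0$, there are
measurements whose quantum predictions are incompatible with LOC1 and
LOC2($\eta$).}

I turn to the proofs. Let $p\in M$ and $p'\in M'$ be the supports of the state
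on the two algebras. On the range of $pp'$ the algebras $pMp$ and $p'M'p'$ act
as each other's commutants, and $\Omega$ is cyclic and separating for them.
Compressing measurements to these algebras changes no probability. Conversely,
a measurement in the smaller algebra is extended by assigning the outcome 1 to
$1-p$ or $1-p'$. A nonzero corner of a type III$_1$ factor is again of type
III$_1$. So I may, and do, assume that $\Omega$ is cyclic and separating.

The substitute for a density matrix is provided by Haagerup's spaces
$L^s=L^s(M)$, $0<s<\infty$. I need three standard groups of facts
\cite{terp,tikh}.

(a) The spaces $L^s$ lie, together with $M$, in a metrizable topological
$*$-algebra of measurable operators. Limits of sequences in that algebra will
refer to its topology, convergence in measure. A null sequence stays null when
multiplied by operators of bounded norm. A positive sequence dominated by a
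null sequence is null. Operators of small norm lie in any given neighborhood
of zero. The square root is continuous on positive elements.

(b) Each $L^s$ is an $M$-bimodule, closed under adjoints and absolute values.
If $0\le A\in L^s$, then $A^t\in L^{s/t}$. The left and right supports of an
element of $L^s$, and the partial isometry in its polar decomposition, belong
to $M$. If $0\le A\le B$ in $L^s$, then $A^{1/2}=yB^{1/2}$ for a contraction
$y\in M$.

(c) Normal functionals on $M$ have the form $\tr(\rho\,\cdot)$ with
$\rho\in L^1$, where $\tr$ is cyclic. On $L^1$ and $L^2$ convergence in measure
is convergence in norm. The Hilbert space can be identified with $L^2$ so that
$M$ acts by left multiplication, $M'$ acts by right multiplication by elements
of $M$, and $\Omega$ is $H=\rho^{1/2}$, where $\rho$ is the density of
$\varphi$. The support of $H$ is 1.

For matrices, $H$ is just the diagonal matrix of Schmidt coefficients. In
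general, events in L and R are represented by positive contractions
$A,B\in M$. Their joint probability is
$\tr(HAHB)=\|A^{1/2}HB^{1/2}\|_2^2$, and it vanishes exactly when $AHB=0$.

The first step reduces the three certainties to one family of equations. Call
positive contractions $E_1\le\dots\le E_{d-1}$ and $F_1\ge\dots\ge F_{d-1}$ in
$M$ a {\it scheme} for $H$ if
\begin{equation}
F_kH^3E_k=0\qquad(1\le k<d). \label{scheme}
\end{equation}
With $E_0=F_d=0$, the {\it value} of the scheme is
\begin{equation}
\sum_{k=1}^{d-1}\tr\big(H(E_k-E_{k-1})HF_k\big)
=\sum_{k=1}^{d-1}\tr\big(HE_kH(F_k-F_{k+1})\big). \label{value}
\end{equation}

\stm{LEMMA 1}{Every Hardy test gives a scheme of value $w$. Every scheme gives
a projective Hardy test whose success probability is at least the value of the
scheme.}

\pf{Proof} Given four measurements, let $E_k,P_k,Q_k,F_k$ represent the events
${\rm L1}\le k$, ${\rm L2}>k$, ${\rm R1}\le k$, ${\rm R2}>k$. Then $w$ equals
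(\ref{value}), and (\ref{test}) says that for every $k$
\begin{equation}
(1-P_k)HF_k=0,\qquad P_kHQ_k=0,\qquad E_kH(1-Q_k)=0. \label{three}
\end{equation}
These equations imply $F_kH^3E_k=(F_kHP_k)H(Q_kHE_k)=0$.

Conversely, take a scheme and replace each $F_k$ by its support projection.
This preserves the ordering and (\ref{scheme}). By the left side of
(\ref{value}) it does not lower the value. Then do the same to the $E_k$, using
the right side. Let $P_k$ be the left support of $HF_k$, and $Q_k$ the left
support of $HE_k$. The $P_k$ decrease and the $Q_k$ increase, so all four
families define projective measurements. The first and third equations in
(\ref{three}) hold by construction. The second follows by passing to supports
in $(HF_k)^*H(HE_k)=0$. $\Box$

\medskip
The second step is the main one. Let $M$ be of type III$_1$, and fix a positive
invertible $D\times D$ matrix $T$ with $\Tr T^2=1$. We can write
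$M=M_D\otimes M_0$, where $M_D$ is the matrix algebra, and form a normal state
$\Tr(T^2\,\cdot)\otimes\psi_0$. Its density is the product of $T^2\otimes1$ and
the density of $\Tr\otimes\psi_0$, and the latter commutes with $M_D$. The
theorem of Connes and St{\o}rmer \cite{cs} says that on a type III$_1$ factor
with separable predual the unitary conjugates of any normal state are norm
dense among the normal states. Conjugating and taking square roots, we obtain
unital embeddings $\iota_n:M_D\to M$ and positive $h_n\in L^2$, commuting with
$\iota_n(M_D)$, such that
\begin{equation}
H_n:=\iota_n(T)h_n\to H,\qquad
\tr\big(\iota_n(A)h_n^2\big)=\Tr A\quad(A\in M_D). \label{approx}
\end{equation}
This approximate factorization is also the basis of \cite{lsww}. The next lemma
makes it exact for the cube of $H$.

\stm{LEMMA 2}{There are contractions $x_n\in M$ and elements
$\kappa_n\in L^{2/3}$, commuting with $\iota_n(M_D)$, such that
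\begin{equation}
x_nH^3x_n^*=\iota_n(T^3)\,\kappa_n,\qquad\|x_nH-H\|_2\to0. \label{exact}
\end{equation}}

\pf{Proof} Put $G=H^3$ and $G_n=H_n^3$, so that $G_n\to G$. If $c$ and $C$ are
the least and greatest eigenvalues of $T^3$, then
$c\,h_n^3\le G_n\le C\,h_n^3$.

I first bound the error by something that commutes with the matrices. Let $W$
run over the $D^2$ clock-and-shift unitaries of $M_D$. They include 1, span
$M_D$, and form a group up to phases. Define
\[
m_n=\sum_W\iota_n(W)\,|G-G_n|\,\iota_n(W)^*.
\]
Then $m_n$ commutes with $\iota_n(M_D)$, it tends to zero, and
\begin{equation}
-m_n\le G-G_n\le m_n. \label{dom}
\end{equation}
Choose $\delta_n\in(0,1)$ tending to zero so slowly that $m_n/\delta_n\to0$.

Next I discard the part on which the error is relatively large. (Cutting with
the positive part of a difference is a device familiar from smooth entropies
\cite{dr}.) Let $e_n$ be the support of the positive part of
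$c\,\delta_nh_n^3-m_n$, and put $f_n=1-e_n$. Both terms of this difference lie
in $L^{2/3}$, so $e_n\in M$ by (b). Also $e_n$ commutes with $\iota_n(M_D)$.
The difference is positive on $e_n$ and negative on $f_n$, whence
\begin{equation}
e_nm_ne_n\le\delta_n\,e_nG_ne_n,\qquad
f_nG_nf_n\le\frac{C}{c\,\delta_n}\,f_nm_nf_n. \label{cut}
\end{equation}
The first inequality and (\ref{dom}) give
$(1-\delta_n)e_nG_ne_n\le e_nGe_n$. By (b) there is a contraction $y_n\in M$
with
\begin{equation}
y_n(e_nGe_n)^{1/2}=\big((1-\delta_n)e_nG_ne_n\big)^{1/2}. \label{doug}
\end{equation}
Set $x_n=y_ne_n$. Then $x_nGx_n^*=(1-\delta_n)e_nG_ne_n$. This is the first
assertion in (\ref{exact}), with $\kappa_n=(1-\delta_n)e_nh_n^3e_n$.

The second inequality in (\ref{cut}), together with (\ref{dom}), gives
$f_nGf_n\to0$. Hence $G^{1/2}f_n\to0$ and $f_nG^{1/2}\to0$. It follows that
$e_nGe_n\to G$ and $e_nG_ne_n\to G$. Both square roots in (\ref{doug})
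therefore tend to $G^{1/2}$, so $y_nG^{1/2}\to G^{1/2}$, and so
\[
(x_n-1)H^{3/2}\to0.
\]
For any $\theta>0$ the spectral theorem gives $H=H^{3/2}B+B'$, where $B$ is
bounded and $\|B'\|\le\theta$. Thus $(x_n-1)H$ is the sum of a null sequence
and a sequence of norm at most $2\theta$. Since $\theta$ is arbitrary,
$(x_n-1)H\to0$ in measure, and hence in $L^2$. $\Box$

\medskip
The third step supplies good matrix schemes. It concerns specially chosen
states and serves only as an input. Triangular Toeplitz matrices were used for
this problem in \cite{chen}, where numerical evidence suggested a ceiling of
$1/2$; the calculation below shows that this ceiling does not apply.
Amplitudes that decay as an inverse square root were used in \cite{zrgw} for
the associated Bell inequality.

\stm{LEMMA 3}{For every $\varepsilon>0$ there are an integer $d$, a positive
invertible $d\times d$ matrix $T$ with $\Tr T^2=1$, and a scheme for $T$ of
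value greater than $1-\varepsilon$.}

\pf{Proof} Fix $0<r<1$ and put $g(z)=(1-rz)^{-1/2}$ on the unit circle. For a
continuous function $f$ on the circle, let $[f]$ be the $d\times d$ matrix with
the Fourier coefficient $\hat f(a-b)$ in row $b$ and column $a$. Its norm is at
most $\sup|f|$. The matrix $X=[g^3]$ is upper triangular, with inverse
$[g^{-3}]$.

Write $X=U|X|$, and let $T$ be the normalized multiple of $|X|^{1/3}$. Let
$E_k$ project onto the first $k$ coordinates, and put $F_k=U^*(1-E_k)U$. Then
$F_k|X|E_k=U^*(1-E_k)XE_k=0$, so we have a scheme. Its value is the fraction of
the squared Hilbert--Schmidt norm of
\[
Y=U|X|^{1/3}=X(X^*X)^{-1/3}
\]
that lies strictly below the diagonal.

Let $d\to\infty$. For trigonometric polynomials, $[f_1][f_2]-[f_1f_2]$ has a
bounded number of nonzero entries, each bounded. By uniform approximation, its
squared Hilbert--Schmidt norm is $o(d)$ for all continuous $f_1,f_2$. The
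spectrum of $X^*X$ stays in the interval $[\min|g|^6,\max|g|^6]$, on which
$t^{-1/3}$ is a uniform limit of polynomials. Hence
$\|Y-[y]\|_{\rm HS}^2=o(d)$, where
\[
y=\frac{g^3}{|g|^2}=\bar g\,\frac{1-r\bar z}{1-rz}.
\]
Since $|y|=|g|$, the value tends to $1-\|y_+\|^2/\|g\|^2$. Here $y_+$ is the
part of $y$ with nonnegative frequencies, and the norms are mean-square norms
on the circle.

Now $\bar z\bar g$ has only negative frequencies, and
\[
y+\bar z\bar g=\bar g\,\frac{(1-r)(1+\bar z)}{1-rz}.
\]
Using $|g|^2\le(1-r)^{-1}$ we find
\[
\|y_+\|^2\le\|y+\bar z\bar g\|^2
\le4(1-r)\int_0^{2\pi}\frac{dt}{2\pi\,|1-re^{it}|^2}=\frac4{1+r}\le4.
\]
On the other hand $\|g\|^2$, the mean of $|1-rz|^{-1}$, tends to infinity as
$r\to1$. Choose $r$ with $4/\|g\|^2<\varepsilon$, and then $d$ large. $\Box$

\medskip
\pf{Proof of Theorem 1} Let $E_k,F_k\in M_D$ be any scheme for a matrix $T$ as
in (\ref{approx}). For $A\in M_D$ write $A^{(n)}=x_n^*\iota_n(A)x_n$. The
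operators $E_k^{(n)}$ and $F_k^{(n)}$ are correctly ordered positive
contractions. By Lemma 2,
\[
F_k^{(n)}H^3E_k^{(n)}=x_n^*\,\iota_n(F_kT^3E_k)\,\kappa_n\,x_n=0.
\]
So for each $n$ they form a scheme for $H$, with no error at all.

Put $K_n=x_nHx_n^*$. We have $x_nH\to H$ in $L^2$, and by taking adjoints
$Hx_n^*\to H$. Therefore $K_n\to H$ and $\|K_n-H_n\|_2\to0$. By the Schwarz
inequality and (\ref{approx}),
\begin{align*}
\tr\big(HA^{(n)}HB^{(n)}\big)&=\tr\big(K_n\iota_n(A)K_n\iota_n(B)\big)\\
&=\tr\big(H_n\iota_n(A)H_n\iota_n(B)\big)+o(1)=\Tr(TATB)+o(1).
\end{align*}
Thus the values of the new schemes converge to the value of the matrix scheme,
and Lemma 1 converts them into projective Hardy tests. Starting from Lemma 3
gives the first assertion. For the second, compress the given
finite-dimensional test to the supports of its state, and apply Lemma 1 to
obtain the matrix scheme. $\Box$

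\medskip
\pf{Proof of Theorem 2} If $\varphi$ is a trace, $H$ commutes with $M$. Then
(\ref{scheme}) gives $F_kE_k=0$, hence $E_kHF_k=0$, and the value of every
scheme is zero.

Suppose $\varphi$ is not a trace. Type III$_1$ is covered by Theorem 1 with
$d=2$ and Hardy's state. For the other types let
$\sigma_t(x)=\rho^{it}x\rho^{-it}$ be the modular group. I claim that it is
enough to find a projection $q\in M$ that is entire analytic for $\sigma$ but
not fixed by it.

On analytic elements write $\alpha_s=\sigma_{-is}$. These maps are
multiplicative, they satisfy $\alpha_s(x)^*=\alpha_{-s}(x^*)$, and
$\rho^sx=\alpha_s(x)\rho^s$ for $s>0$. Take $E_1=q$, and let $F_1$ be the right
support of $1-\alpha_{3/2}(q)$. Since $H^3q=\alpha_{3/2}(q)H^3$ and
$\alpha_{3/2}(q)$ is idempotent, $F_1H^3E_1=0$. If this scheme had value zero,
then $F_1Hq=0$, and so
\[
\big(1-\alpha_{3/2}(q)\big)\,\alpha_{1/2}(q)=0.
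\]
Applying $\alpha_{-1/2}$ gives $\alpha_1(q)q=q$. Applying $\alpha_{-3/2}$ and
taking adjoints gives $\alpha_1(q)q=\alpha_1(q)$. So $\alpha_1(q)=q$, which
means that $q$ commutes with $\rho$ and is fixed. This proves the claim.

If $M$ is of type I or II, then $\varphi$ has a non-scalar density $\varrho$
relative to the trace of $M$. For large $n$, the spectral projection $e$ of
$\varrho$ for $[1/n,n]$ makes $\varrho e$ non-scalar in the factor $eMe$. Every
element of $eMe$ is analytic, and some projection in it fails to commute with
$\varrho e$.

Finally let $M$ be of type III$_\lambda$ with $0\le\lambda<1$. I use the
spectral theory of $\sigma$ as developed by Connes \cite{connes}. The Connes
spectrum $\Gamma$ is $(\log\lambda)\mathbb Z$, or $\{0\}$ if $\lambda=0$. For
any compact set disjoint from $\Gamma$ there is a nonzero fixed projection $e$
such that the spectrum of $\sigma$ on $eMe$ misses that set. Choose $a>0$ and
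$e$ so that this spectrum misses $\{a\le|t|\le2a\}$. Spectra add under
multiplication, so the elements of $eMe$ with spectrum in $[-a,a]$ form a von
Neumann algebra $N$. Elements with bounded spectrum are analytic. If some
projection of $N$ is not fixed, we are done.

Otherwise $N$ is pointwise fixed, and $\varphi$ is tracial on it. As $eMe$ is
of type III, it is larger than $N$. So there is a nonzero $x\in eMe$ whose
spectrum lies in a closed interval $I$ of length $a$ not containing 0. Then
$x^*x\in N$. The partial isometry $v=\lim_{\delta\to0}x(|x|+\delta)^{-1}$, a
strong limit, also has spectrum in $I$, and $v^*v,vv^*\in N$.

Let $\Delta$ be the modular operator. Because $I$ lies on one side of 0, the
number $\varphi(vv^*)=\|\Delta^{1/2}v\Omega\|^2$ differs from
$\varphi(v^*v)=\|v\Omega\|^2$. Replacing $v$ by $v^*$ if necessary, assume
$\varphi(v^*v)>\varphi(vv^*)$. Since $\varphi$ is tracial on $N$, the
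projection $f=v^*v\wedge(e-vv^*)\in N$ satisfies
$\varphi(f)\ge\varphi(v^*v)-\varphi(vv^*)>0$. Then $u=vf$ is a nonzero partial
isometry with spectrum in $I$. Its initial and final projections $f$ and $uu^*$
are orthogonal and fixed. Hence
\[
q=\tfrac12(f+u+u^*+uu^*)
\]
is an analytic projection. It is not fixed, because $2uu^*qf=u$ is not fixed.
$\Box$

\medskip
One might ask for more in two directions. The first is to reach $w=1$. But the
distribution of each outcome does not depend on the distant choice, so
(\ref{test}) implies that the mean of ${\rm L1}-{\rm R2}$ is nonnegative. This
difference is at most $-1$ with probability $w$, and at most $d-1$ otherwise.
Hence $w\le1-1/d$. The supremum in Theorem 1 is not attained, and the number of
outcomes has to grow.

The second is to leave a gap between the regions. In the vacuum that is
impossible, for a reason of the kind discussed by Redhead \cite{red}. If some
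open region is spacelike to both L and R, the Reeh--Schlieder theorem makes the
vacuum separating for the algebra that their observables generate. The three
zero probabilities then become operator identities. Regarding the four events
of Lemma 1 as operators on the Hilbert space, we get $F_k=P_kF_k$,
$Q_kP_k=0$, and $E_k=E_kQ_k$. Thus $E_kF_k=E_kQ_kP_kF_k=0$, and $w=0$.

This also shows that exactness is not a formality. If two complementary wedges
are pulled slightly apart, and the measurements are translated with them, all
the vacuum probabilities change only slightly. Yet no exact Hardy test with
$w>0$ survives. The approximate results of \cite{sw,lsww} do not by themselves
distinguish the two situations.

There remain the objections to Stapp's logic. Unruh \cite{unruh} holds that the
derivation of SR ties it to the outcome in L. Mermin \cite{mermin} and Shimony
\cite{shim} deny that SR is a statement about R alone, and Griffiths
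\cite{grif} disputes the derivation within consistent histories. The theorems
above do not decide these disputes. LOC2($\eta$) is weaker than LOC2, but it is
still an assumption. A reader who rejects it can take the theorems as
statements about hidden variables: preassigned values that obey (\ref{test})
have ${\rm R2}\le{\rm L1}$, so a local component of the correlations can have
weight at most $1-w$. I should add that the measurements depend on the state
and are only proved to exist. As in \cite{sw}, every projection in the algebra
of a region is counted as an observable of that region.

The use of Stapp's theorem is to constrain models of quantum theory, and that
constraint is now wider and stronger. A model of a quantum field cannot escape
it by treating Hardy's state as an idealization that is never exactly prepared,
since every vector state, the vacuum among them, has the required certainties.
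Nor can it confine the failure of locality to a small minority of runs. If the
model respects LOC1, then SR holds always under one choice in L, and for
suitable measurements its contrary holds in all but an arbitrarily small
fraction of the runs under the other.

\begin{thebibliography}{99}
\bibitem{epr} A. Einstein, B. Podolsky, and N. Rosen, Phys. Rev. {\bf 47},
777 (1935).
\bibitem{s97} H.P. Stapp, Am. J. Phys. {\bf 65}, 300 (1997).
\bibitem{s98} H.P. Stapp, Comment on ``Possibility of quantum mechanics being
nonlocal,'' quant-ph/9806070.
\bibitem{s04} H.P. Stapp, Am. J. Phys. {\bf 72}, 30 (2004).
\bibitem{hardy} L. Hardy, Phys. Rev. Lett. {\bf 71}, 1665 (1993);
S. Goldstein, Phys. Rev. Lett. {\bf 72}, 1951 (1994).
\bibitem{rzs} R. Rabelo, L.Y. Zhi, and V. Scarani, Phys. Rev. Lett. {\bf 109},
180401 (2012).
\bibitem{chen} J.-L. Chen, A. Cabello, Z.-P. Xu, H.-Y. Su, C. Wu, and
L.C. Kwek, Phys. Rev. A {\bf 88}, 062116 (2013).
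\bibitem{mv} L. Man\v{c}inska and T. Vidick, arXiv:1402.4145. See also
S. Mansfield, arXiv:1608.07299.
\bibitem{renner} M.J. Renner, E.P. Lobo, A. Konderak, R. Augusiak, and
A. Ac\'{\i}n, arXiv:2604.26605.
\bibitem{bw} J.J. Bisognano and E.H. Wichmann, J. Math. Phys. {\bf 16}, 985
(1975); W. Driessler, Commun. Math. Phys. {\bf 44}, 133 (1975).
\bibitem{yng} J. Yngvason, Rep. Math. Phys. {\bf 55}, 135 (2005).
\bibitem{sw} S.J. Summers and R. Werner, Commun. Math. Phys. {\bf 110}, 247
(1987).
\bibitem{lsww} L. van Luijk, A. Stottmeister, R.F. Werner, and H. Wilming,
arXiv:2401.07292 and arXiv:2401.07299.
\bibitem{terp} M. Terp, $L^p$ Spaces Associated with von Neumann Algebras,
Copenhagen University (1981); T. Fack and H. Kosaki, Pacific J. Math.
{\bf 123}, 269 (1986).
\bibitem{tikh} O.E. Tikhonov, Izv. Vyssh. Uchebn. Zaved. Mat., no. 1, 77
(1987), for the continuity in measure of operator functions.
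\bibitem{cs} A. Connes and E. St{\o}rmer, J. Funct. Anal. {\bf 28}, 187 (1978).
\bibitem{dr} N. Datta and R. Renner, IEEE Trans. Inf. Theory {\bf 55}, 2807
(2009).
\bibitem{zrgw} S. Zohren, P. Reska, R.D. Gill, and W. Westra, Europhys. Lett.
{\bf 90}, 10002 (2010).
\bibitem{connes} A. Connes, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 6}, 133
(1973), Secs. 2.1--2.3 and 3.2.
\bibitem{red} M. Redhead, Found. Phys. {\bf 25}, 123 (1995).
\bibitem{unruh} W. Unruh, Phys. Rev. A {\bf 59}, 126 (1999).
\bibitem{mermin} N.D. Mermin, Am. J. Phys. {\bf 66}, 920 (1998).
\bibitem{shim} A. Shimony, Found. Phys. {\bf 36}, 61 (2006).
\bibitem{grif} R.B. Griffiths, Found. Phys. {\bf 42}, 674 (2012).
\end{thebibliography}
\end{document}
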